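\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\W{\mathcal W}
\def\pt{\partial}
\DeclareMathOperator{\dv}{div}
\newcommand{\Cp}{\mathrm{Cap}_{F,p}}

\begin{document}
\title[A short proof of the Szeg\H{o}-type bound]{A short proof of the sharp Szeg\H{o}-type bound for the anisotropic $p$-capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xiong used the inverse anisotropic mean curvature flow to bound the anisotropic $p$-capacity of a star-shaped, $F$-mean convex set in $\R^n$ by an integral of the anisotropic mean curvature. We prove their theorem, with its equality case, without any curvature flow. The test function is a power of the $r$-capacitary potential for a suitable $r<p$, and its energy is estimated by one divergence inequality. The resulting bound holds for every smooth bounded domain.
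\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A classical theme of potential theory is to estimate the capacity of a conductor by the geometry of its boundary; see \cite{PS51}. The model result is Szeg\H{o}'s inequality \cite{Sze31}, which bounds the capacity of a convex body in $\R^3$ by its total mean curvature. This note concerns the anisotropic form of that inequality.

Fix $n\ge3$ and a Minkowski norm $F$ on $\R^n$, that is, a norm which is smooth away from the origin and has $D^2(F^2)$ positive definite there. For $1<p<n$ and a compact set $K$, put
\[
\Cp(K)=\inf\Big\{\int_{\R^n}F^p(Dv)\,dx:\ v\in C_c^\infty(\R^n),\ v\ge1\text{ on }K\Big\}.
\]
We write $F^0$ for the dual norm and $\W=\{F^0<1\}$. The hypersurface $\pt\W$ is the Wulff shape. If $\pt K$ is smooth, with outward unit normal $\nu$ and area element $d\mu$, we set
\[
\nu_F=DF(\nu),\qquad d\mu_F=F(\nu)\,d\mu,\qquad |\pt K|_F=\int_{\pt K}d\mu_F.
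\]
The map $d\nu_F$ is the product of a positive definite and a symmetric endomorphism of the tangent space, so it is diagonalizable over $\R$. Its eigenvalues $\kappa^F_1,\dots,\kappa^F_{n-1}$ are the anisotropic principal curvatures, and their sum is $H_F$. One calls $\pt K$ \emph{$F$-mean convex} if $H_F>0$.

Our purpose is to give a simple proof of the first main theorem of Li and Xiong \cite{LX}.

\begin{thm}[\cite{LX}]\label{thm1}
Let $K\subset\R^n$ be a compact set with non-empty interior whose boundary is smooth, star-shaped and $F$-mean convex. For $2\le p<n$,
\begin{equation}\label{eq1}
\Cp(K)\le\Big(\frac{n-p}{(n-1)(p-1)}\Big)^{p-1}\int_{\pt K}H_F^{p-1}\,d\mu_F.
\end{equation}
For $1<p\le2\le q<n$,
\begin{equation}\label{eq2}
\Cp(K)\le\Big(\frac{n-p}{(n-1)(p-1)}\Big)^{p-1}\Big(\int_{\pt K}H_F^{q-1}\,d\mu_F\Big)^{\frac{p-1}{q-1}}|\pt K|_F^{\frac{q-p}{q-1}}.
\end{equation}
In either case, equality holds exactly when $\pt K$ is a translated and scaled Wulff shape.
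\end{thm}

\begin{rem}
For $F(\xi)=|\xi|$ the theorem is due to Xiao \cite{Xiao17}. Freire and Schwartz \cite{FS14} had treated $p=2$ for mean convex, outer-minimizing boundaries. Both works use the inverse mean curvature flow. The proof in \cite{LX} rests on Xia's theorem \cite{Xia17} that the inverse anisotropic mean curvature flow exists for all time and converges. It also uses the calculus of Andrews' metric \cite{And01} and the anisotropic Alexandrov theorem \cite{HLMG09}. None of these is needed below. Our only analytic input is the standard existence and regularity theory for equations of $p$-Laplace type.
\end{rem}

The argument proves a little more. Call $K$ a \emph{smooth body} if it is the closure of a non-empty bounded open set with smooth boundary. For $f\ge0$ on $\pt K$ and $s>0$, let
\[
[f]_s=\Big(\frac1{|\pt K|_F}\int_{\pt K}f^s\,d\mu_F\Big)^{1/s}.
\]
This mean is continuous and non-decreasing in $s$. Let $H_F^+=\max\{H_F,0\}$.

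\begin{thm}\label{thm2}
Let $K\subset\R^n$ be a smooth body and $1<p<n$. Put
\[
a=\frac{n-p}{(n-1)(p-1)},\qquad m=\max\{p-1,1\}.
\]
Then
\begin{equation}\label{main}
\Cp(K)\le a^{p-1}\,|\pt K|_F\,[H_F^+]_m^{\,p-1}.
\end{equation}
If $\pt K$ is connected and $F$-mean convex, equality holds exactly when $\pt K$ is a translated and scaled Wulff shape.
\end{thm}

Theorem~\ref{thm1} follows at once. A star-shaped boundary is connected. For $p\ge2$, \eqref{main} is \eqref{eq1}. For $p\le2\le q$, \eqref{main} implies \eqref{eq2} because $[H_F]_1\le[H_F]_{q-1}$, and these two means agree when $H_F$ is constant, as it is on a Wulff shape.

\begin{rem}
The closest earlier work replaces the flow by the level sets of a capacitary potential. This was done by Agostiniani, Fogagnolo and Mazzieri \cite{AFM22} and, for general $F$, by Xia and Yin \cite{XY20}; see also \cite{BPP}, and Moser \cite{Mos07} for the link with the flow. The inequality $\dv Y\le0$ in \eqref{divY} is the borderline case of their monotonicity formulas, and the boundary estimate \eqref{A} is of the kind they derive. Cutting off in the gradient to avoid critical points is also a known device in that theory. We prove all of these steps directly. For $F(\xi)=|\xi|$ and $r=2$, \eqref{divY} is the subharmonicity of $|Du|^{(n-2)/(n-1)}$ found by Stein and Weiss \cite{SW60}.
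\end{rem}

Applied to the $p$-capacitary potential, those formulas involve powers of $H_F$ no smaller than $p-1+\frac{n-p}{n-1}$, and so they miss the power $p-1$ in \eqref{eq1}. The point of this note is to use the potential $u$ of a \emph{smaller} exponent $r$. For $p>2$ we choose $r$ so that its borderline power is exactly $p-1$, and we test $\Cp(K)$ with a power of $u$. For $p\le2$ we let $r\to1$ in the final inequality, so no convergence of potentials is required. A power of a potential with another exponent, in that case a larger one, is also used as a test function by Jin \cite{Jin26} to prove Gauss curvature bounds for convex bodies.

Section~\ref{sec2} collects the facts we need about potentials and level sets. Inequality \eqref{main} is proved in Section~\ref{sec3}, and its equality case in Section~\ref{sec4}. The other estimates of \cite{LX}, such as the one involving the Hawking mass, are not considered here.

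\section{Preliminaries}\label{sec2}

\subsection{Anisotropic capacity and potentials}
Any compactly supported Lipschitz function $v$ with $v\ge1$ on $K$ may be used in the definition of $\Cp(K)$, as one sees by mollifying $(1+\varepsilon)v$. We also need the following standard properties of the capacitary potential.

\begin{prop}\label{potential}
Let $K$ be a smooth body, $U=\R^n\setminus K$, $1<r<n$ and $k=\frac{n-r}{r-1}$. There is $u\in C^1(\overline U)$, with $0<u\le1$ and $u=1$ on $\pt K$, which solves
\begin{equation}\label{pde}
\dv\big(F^{r-1}(Du)\,DF(Du)\big)=0
\end{equation}
weakly in $U$. It is smooth, up to the boundary, on $\{x\in\overline U:Du\ne0\}$. For large $|x|$,
\begin{equation}\label{decay}
C^{-1}|x|^{-k}\le u\le C|x|^{-k},\qquad |Du|\le C|x|^{-k-1}.
\end{equation}
\end{prop}

\begin{proof}
Minimize $\int F^r(Du)\,dx$ among $u\in L^{nr/(n-r)}(\R^n)$ with $Du\in L^r$ and $u=1$ on $K$. The minimizer solves \eqref{pde}, and $0\le u\le1$ by truncation. Translate so that $\rho_1\W\subset K\subset\rho_2\W$ with $\rho_1,\rho_2>0$. The function $(F^0)^{-k}$ solves \eqref{pde} in $U$, since for it the field in \eqref{pde} is a constant multiple of $x/F^0(x)^n$. The weak comparison principle gives $(\rho_1/F^0)^k\le u\le(\rho_2/F^0)^k$ in $U$.

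The eigenvalues of $D^2(F^r)(\xi)$ are comparable to $|\xi|^{r-2}$. For such equations, bounded weak solutions are locally $C^{1,\alpha}$ and satisfy $\sup_{B_{R/2}}|Du|\le CR^{-1}\sup_{B_R}|u|$ \cite{Tol84}. On a smooth bounded domain with $C^{1,\alpha}$ Dirichlet data, they have H\"older continuous gradient up to the boundary \cite[Theorem~1]{Lie88}. This gives \eqref{decay} and $u\in C^1(\overline U)$. Near a point where $Du\ne0$ the equation is uniformly elliptic with smooth nonlinearity, so Schauder theory \cite{GT} gives smoothness.
\end{proof}

\subsection{Anisotropic geometry of level sets}
For a smooth function $w$ with $Dw\ne0$, set
\begin{equation}\label{notation}
g=F(Dw),\qquad N=DF(Dw),\qquad H=\dv N,
\end{equation}
and let $D_NN$ be the derivative of $N$ in the direction $N$. Below, $D^2F$ is always evaluated at $Dw$. It is positive semidefinite and annihilates $Dw$. We orient the level sets of $w$ by $\nu=Dw/|Dw|$. Then $N=\nu_F$ and $\langle N,\nu\rangle=F(\nu)$.

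\begin{lem}\label{level}
The function $H$ is the anisotropic mean curvature of the level sets. With $|\kappa^F|^2=\sum_i(\kappa_i^F)^2\ge H^2/(n-1)$, we have
\begin{gather}
\langle N,Dw\rangle=g,\qquad D_NN=D^2F\,Dg,\qquad\langle D_NN,Dw\rangle=0,\label{id1}\\
\dv(D_NN)=|\kappa^F|^2+\langle N,DH\rangle.\label{id2}
\end{gather}
\end{lem}

\begin{proof}
The identities \eqref{id1} follow from Euler's relation, $DN=D^2F\,D^2w$ and $Dg=D^2w\,N$. The matrix $DN$ maps $\R^n$ into the tangent space $Dw^\perp$ and restricts to $d\nu_F$ there. Its eigenvalues are therefore $\kappa_1^F,\dots,\kappa_{n-1}^F,0$. Thus $H=\sum_i\kappa_i^F$, and, summing over repeated indices,
\[
\pt_i(N_j\pt_jN_i)=\mathrm{tr}\big((DN)^2\big)+N_j\pt_jH=|\kappa^F|^2+\langle N,DH\rangle.\qedhere
\]
\end{proof}

\section{Proof of the inequality in Theorem~\ref{thm2}}\label{sec3}

Fix $q\in(2,n)$ and define $r$ by
\begin{equation}\label{r}
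\frac{q-2}{r-1}=\frac{n-2}{n-1}.
\end{equation}
Then $1<r<q$ and $q-r=\frac{n-r}{n-1}$. We use the constants
\[
k=\frac{n-r}{r-1}=\frac{n-q}{q-2},\qquad c=\frac{r-1}{q-r}=\frac{n-1}{k}.
\]
Let $u$ be the potential of Proposition~\ref{potential} for this $r$, and use the notation \eqref{notation} with $w=-u$. The function $g=F(Du)$ is continuous on $\overline U$, while $N$ and $H$ are defined where $g>0$.

\subsection{A divergence inequality}

\begin{prop}\label{key}
For $0<\theta\le1$ and $0\le\tau<1$,
\begin{equation}\label{eqkey}
c\,\theta(1-\theta)\int_Uu^{\theta-2}g^q\,dx\le\int_{\pt K}\Big((1-\tau)g^{q-2}H_F-c(\theta-\tau)g^{q-1}\Big)d\mu_F.
\end{equation}
\end{prop}

\begin{proof}
On $\{g>0\}$, equation \eqref{pde} reads $\dv(g^{r-1}N)=0$, that is,
\[
\langle N,Dg\rangle=-\frac{gH}{r-1}.
\]
Consider the vector fields
\[
Y=g^{q-2}(HN-D_NN),\qquad Z=c\,g^{q-1}N.
\]
Since $\langle D_NN,Dg\rangle\ge0$ by \eqref{id1}, we have
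\begin{equation}\label{Dg}
\langle Y,Dg\rangle\le-\frac{g^{q-1}H^2}{r-1},\qquad\langle Z,Dg\rangle=-\frac{c\,g^qH}{r-1}.
\end{equation}
By \eqref{id2}, $\dv(HN-D_NN)=H^2-|\kappa^F|^2\le\frac{n-2}{n-1}H^2$. The choice \eqref{r} therefore gives
\begin{equation}\label{divY}
\dv Y\le\Big(\frac{n-2}{n-1}-\frac{q-2}{r-1}\Big)g^{q-2}H^2=0.
\end{equation}
The choice of $c$, together with \eqref{id1}, gives
\[
\dv Z=c\Big(1-\frac{q-1}{r-1}\Big)g^{q-1}H=-g^{q-1}H=\langle Y,Du\rangle,\qquad\langle Z,Du\rangle=-c\,g^q.
\]
Now let $\varphi(s)=s^\theta-\tau s$, which is positive on $(0,1]$, and put
\[
X=\varphi(u)Y-\varphi'(u)Z.
\]
The two terms of $\dv X$ containing $\varphi'$ cancel, and we obtain
\begin{equation}\label{divX}
\dv X=\varphi(u)\dv Y+c\,\varphi''(u)g^q\le-c\,\theta(1-\theta)u^{\theta-2}g^q.
\end{equation}

It remains to integrate \eqref{divX}. On $(0,1]$ we have $\varphi(s)\ge(1-\tau)s^\theta$ and $|\varphi'(s)|\le s^{\theta-1}$. Completing the square in $H$, we get from \eqref{Dg}
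\begin{equation}\label{err}
\langle X,Dg\rangle\le\frac{g^{q-1}}{r-1}\big(c\,\varphi'gH-\varphi H^2\big)\le\frac{c^2(\varphi')^2}{4(r-1)\varphi}\,g^{q+1}\le C\,u^{\theta-2}g^{q+1}.
\end{equation}
Take a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\delta>0$, the field $\chi(g/\delta)X$, extended by zero, is smooth on $\overline U$. It has compact support because $g\to0$ at infinity. At points of $\pt K$ where $g>0$ we have $Dw=|Dw|\nu$, so that $H=H_F$ and
\[
\langle X,\nu\rangle\,d\mu=\big((1-\tau)g^{q-2}H_F-c(\theta-\tau)g^{q-1}\big)\,d\mu_F.
\]
The outward normal of $U$ is $-\nu$. Hence the divergence theorem, \eqref{divX} and \eqref{err} yield
\begin{multline*}
c\,\theta(1-\theta)\int_U\chi(g/\delta)\,u^{\theta-2}g^q\,dx\\
\le\int_{\pt K}\chi(g/\delta)\langle X,\nu\rangle\,d\mu+C'\int_{\{\delta\le g\le2\delta\}}u^{\theta-2}g^q\,dx,
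\end{multline*}
with $C'$ independent of $\delta$. By \eqref{decay} and $k(q-2)=n-q$, we have $u^{\theta-2}g^q=O(|x|^{-n-k\theta})$, so this function is integrable on $U$. Let $\delta\to0$. The last integral tends to zero by dominated convergence. The other two converge to the two sides of \eqref{eqkey}, because their integrands vanish where $g=0$ (recall that $q>2$).
\end{proof}

We use Proposition~\ref{key} twice. With $\theta=1$ and $\tau=0$, H\"older's inequality gives $c\,[g]_{q-1}^{q-1}\le[g]_{q-1}^{q-2}\,[H_F^+]_{q-1}$, and hence
\begin{equation}\label{A}
[g]_{q-1}\le c^{-1}[H_F^+]_{q-1}.
\end{equation}
With $0<\theta<1$ and $\tau\to1$, we get
\begin{equation}\label{B}
\theta\int_Uu^{\theta-2}g^q\,dx\le\int_{\pt K}g^{q-1}\,d\mu_F.
\end{equation}
Equation \eqref{pde} itself supplies the companion identity
\begin{equation}\label{C}
\theta\int_Uu^{\theta-1}g^r\,dx=\int_{\pt K}g^{r-1}\,d\mu_F.
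\end{equation}
Indeed, the field $u^\theta g^{r-1}N$, set equal to zero where $g=0$, is continuous on $\overline U$. Its weak divergence is $-\theta u^{\theta-1}g^r$, and by \eqref{decay} its flux through $\{|x|=R\}$ is $O(R^{-k\theta})$.

\subsection{The test function}
Suppose that $r<p\le q$, and put
\[
\theta=\frac{n-p}{k(p-1)}\in(0,1),\qquad\lambda=(1-\theta)(p-1)=\frac{p-r}{q-r}\in(0,1].
\]
Then $\theta/c=a$, and
\[
p=\lambda q+(1-\lambda)r,\qquad(\theta-1)p=\lambda(\theta-2)+(1-\lambda)(\theta-1).
\]
Test the capacity with $(u^\theta-\varepsilon)^+/(1-\varepsilon)$, extended by $1$ on $K$, and let $\varepsilon\to0$. Applying H\"older's inequality, then \eqref{B} and \eqref{C}, and finally $[g]_{r-1}\le[g]_{q-1}$ and \eqref{A}, we find
\begin{align*}
\Cp(K)&\le\theta^p\int_Uu^{(\theta-1)p}g^p\,dx\\
&\le\theta^{p-1}\Big(\theta\int_Uu^{\theta-2}g^q\,dx\Big)^{\lambda}\Big(\theta\int_Uu^{\theta-1}g^r\,dx\Big)^{1-\lambda}\\
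&\le\theta^{p-1}\,|\pt K|_F\,[g]_{q-1}^{\lambda(q-1)}\,[g]_{r-1}^{(1-\lambda)(r-1)}\\
&\le a^{p-1}\,|\pt K|_F\,[H_F^+]_{q-1}^{\,p-1}.
\end{align*}
If $p>2$, take $q=p$. If $1<p\le2$, then $r<p\le q$ for every $q>2$ close enough to $2$, since $r\to1$ as $q\to2$. We may thus let $q\to2$ in the last line. In both cases we obtain \eqref{main}.\qed

\section{Proof of the equality case in Theorem~\ref{thm2}}\label{sec4}

\subsection{Wulff shapes give equality}
By translation and scaling we may take $K=\overline\W$. Then $H_F=n-1$, and the right side of \eqref{main} is $(\frac{n-p}{p-1})^{p-1}|\pt\W|_F$. If $v$ is admissible and $z\in\pt\W$, then $1\le\int_1^\infty F(Dv(sz))\,ds$. By H\"older's inequality,
\[
\int_1^\infty F^p(Dv(sz))\,s^{n-1}\,ds\ge\Big(\frac{n-p}{p-1}\Big)^{p-1}.
\]
Since $dx=s^{n-1}\,ds\,d\mu_F(z)$, integration over $\pt\W$ gives the reverse of \eqref{main}.

\subsection{Equality forces a Wulff shape}
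Assume that $\pt K$ is connected, that $H_F>0$, and that equality holds in \eqref{main}. We apply \eqref{main} to a small outward perturbation of $K$ with initial velocity $\nu_F/H_F$. Following an inverse mean curvature flow for a short time is a familiar way to prove rigidity (compare \cite{HI01}); here a first variation is enough.

Let $w$ be the signed distance to $\pt K$, positive outside $K$, multiplied by a smooth positive extension of $H_F/F(\nu)$. Use the notation \eqref{notation} in a thin collar of $\pt K$. Then $g=H=H_F$ on $\pt K$. For small $t\ge0$, the set $K_t=K\cup\{0\le w\le t\}$ is a smooth body with $F$-mean convex boundary $\{w=t\}$. Define
\[
J(t)=\int_{\pt K_t}H^m\,d\mu_F,\qquad E(t)=|\pt K_t|_F^{1-\frac{p-1}{m}}J(t)^{\frac{p-1}{m}}.
\]
Inequality \eqref{main} says that $\Cp(K_t)\le a^{p-1}E(t)$, and equality holds at $t=0$.

We first bound $E'(0)$ from below. Given a test function $v$ for $K_t$, consider the function equal to $1$ on $K$, to $1-aw$ on $K_t\setminus K$, and to $(1-at)\min\{v,1\}$ elsewhere. It is a test function for $K$, so
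\[
\Cp(K)\le a^p\int_{K_t\setminus K}g^p\,dx+(1-at)^p\,\Cp(K_t).
\]
By the co-area formula, the integral equals $t\int_{\pt K}H_F^{p-1}d\mu_F+o(t)$. As $p-1\le m$, this is at most $tE(0)+o(t)$. Hence $E(0)\le atE(0)+(1-at)^pE(t)+o(t)$, which gives
\begin{equation}\label{lower}
\frac{E'(0)}{E(0)}\ge(p-1)a=1-\frac{p-1}{n-1}.
\end{equation}

Next we bound $E'(0)$ from above. For a smooth vector field $V$ on the collar, the divergence theorem and the co-area formula give
\[
\frac{d}{dt}\Big|_{t=0}\int_{\pt K_t}\langle V,\nu\rangle\,d\mu=\int_{\pt K}\frac{\dv V}{H_F}\,d\mu_F.
\]
Taking $V=N$ shows that the derivative of $|\pt K_t|_F$ at $t=0$ is $|\pt K|_F$. The field $V=H^mN-mH^{m-1}D_NN$ has flux $J(t)$, and by Lemma~\ref{level},
\[
\dv V=H^{m+1}-mH^{m-1}|\kappa^F|^2-m(m-1)H^{m-2}\langle D^2F\,Dg,DH\rangle.
\]
On $\pt K$ the vector $Dg-DH$ is normal, so $D^2F$ annihilates it. Thus $\langle D^2F\,Dg,DH\rangle=\langle D^2F\,DH,DH\rangle\ge0$ there. Since $m\ge1$, it follows that $J'(0)\le J(0)-m\int_{\pt K}H_F^{m-2}|\kappa^F|^2d\mu_F$, and therefore
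\begin{equation}\label{upper}
\frac{E'(0)}{E(0)}\le1-(p-1)\,\frac{\int_{\pt K}H_F^{m-2}|\kappa^F|^2\,d\mu_F}{\int_{\pt K}H_F^m\,d\mu_F}.
\end{equation}

Because $|\kappa^F|^2\ge H_F^2/(n-1)$, inequalities \eqref{lower} and \eqref{upper} force $|\kappa^F|^2=H_F^2/(n-1)$ everywhere on $\pt K$. So $d\nu_F=h\,dx$, where $x$ is the position vector and $h=H_F/(n-1)>0$. Exterior differentiation gives $dh\wedge dx=0$. As $\pt K$ is connected and has dimension at least two, $h$ is constant. Hence $\nu_F=h(x-x_0)$ for some $x_0\in\R^n$. Since $F^0(\nu_F)=1$, the closed hypersurface $\pt K$ lies in the connected hypersurface $x_0+h^{-1}\pt\W$, and so coincides with it. This completes the proofs of Theorems~\ref{thm2} and~\ref{thm1}.\qed

\end{document}
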